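\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}

\title{$A_\infty$-structures on vector bundles and on derived categories}
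\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective scheme of positive dimension over a field $k$ with
$H^0(X,\cO)=k$. We classify up to homotopy all $A_\infty$-structures with
$m_1=0$ and the standard $m_2$ on vector bundles on $X$, on the bounded derived
category of $X$, and, for a smooth curve, on line bundles. Each of them is the
rescaling of the canonical structure by a unique scalar. For bundles only the
transversal products have to be given. This strengthens Polishchuk's theorem
on elliptic curves: cyclicity and compatibility with tensor products are not
needed, and one triple product replaces a family of them. The proofs rest on a
vanishing theorem for Hochschild cohomology. It shows that for every exact
category over a field, an $A_\infty$-structure on its Ext-category or on its
bounded derived category is determined by the class of $m_3$.
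\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a proper scheme of positive dimension over a field $k$ such that
$H^0(X,\cO)=k$. Any collection of coherent sheaves, or of complexes, on $X$ is
a graded category whose morphisms are the spaces $\Ext^*$. We are interested in
all the ways to extend the composition in this category to an
$A_\infty$-structure with $m_1=0$. Homological algebra provides one extension
$m^{\can}$, and every $\la\in k$ gives another one, with products
$m_n^\la=\la^{n-2}m_n^{\can}$.

In \cite{P1} Polishchuk considered line bundles on an elliptic curve, with
products defined only for {\it transversal} collections of objects, as they are
in the Fukaya category. He proved that two such structures are homotopic if
both are cyclic, both are strictly compatible with tensoring by line bundles,
and they share a certain infinite family of triple products. He also asked
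about non-transversal products, about the derived category, and about other
varieties.

The main result of this paper (theorem \ref{geom}) is that
{\it every $A_\infty$-structure is homotopic to $m^\la$ for exactly one
$\la\in k$}. We prove this for line bundles on a smooth curve of any genus, for
vector bundles and for perfect complexes on a projective $X$ of any dimension,
and for $\coh X$ and $D^b(\coh X)$ when $X$ is only proper. Nothing is assumed
about the higher products, and for bundles it is enough to have the transversal
ones. On an elliptic curve $\la$ can be read off from a single triple product,
the homotopy is unique, and it inherits the symmetries of the two structures.
So the theorem of \cite{P1} is a special case (theorem \ref{ell}).

Most of the argument has nothing to do with geometry. Let $\cE$ be any
$k$-linear exact category. We show that the Hochschild cohomology $HH^{n,-s}$
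in internal degree $-s<0$ vanishes for $n<3s$ in the case of the Ext-category
of $\cE$, and for $n<3s-1$ in the case of $D^b(\cE)$ (theorems \ref{exact} and
\ref{derived}). Hence on both categories {\it an $A_\infty$-structure is
determined up to homotopy by the class of $m_3$}.

The closest earlier result is that of \cite{P2}. It gives the same
one-parameter answer for the algebra $\bigoplus_{p,q}H^q(X,L^p)$, where $L$ is
very ample and $H^q(X,L^p)=0$ for all $p$ and $0<q<\dim X$. Our statement for
line bundles on a curve, in the case when all products are defined, is a close
relative of it. We also take from \cite{P2} the plan of filtering the
Hochschild complex and estimating the homology of bar complexes. Our estimates
are obtained differently, since we have to deal with extensions of all degrees,
with complexes, and with partially defined products. Efimov \cite{E} showed how
to complete partially defined products when every object has quasi-isomorphic
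transversal replacements; the axioms of \cite{P1} exclude this. The uniqueness
theorems for enhancements of Lunts and Orlov \cite{LO} and of Canonaco, Neeman
and Stellari \cite{CNS} compare the structures that induce the given exact
triangles, whereas we fix only the graded category. That the class of $m_3$, or
of a higher analogue, determines an enhancement was proved under finiteness
assumptions by Muro \cite{M2} and by Jasso and Muro \cite{JM}. For arbitrary
triangulated categories this is false, as the examples of \cite{RV} show.

Conventions: All categories are $k$-linear and small (we replace essentially
small categories by equivalent small ones). As in \cite{P1}, the product of
$a:X\to Y$ and $b:Y\to Z$ is written $ab$, and we use the signs of that paper
in the $A_\infty$-constraints. The dual of a vector space is denoted by $V^*$
and the dual of a bundle by $V^\vee$. The centre $Z(\cC)$ of an ordinary
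category $\cC$ is the algebra of endomorphisms of its identity functor.

\section{$A_\infty$-structures and Hochschild cohomology}

\subsection{Transversal structures and obstructions}

Let $\cA$ be a graded category. A {\it notion of transversality} is any
symmetric relation on its objects. A sequence $(X_0,\ldots,X_n)$ is transversal
if the pairs $(X_i,X_j)$, $i<j$, are. When no such notion is mentioned, all
pairs are transversal.

An {\it $A_\infty$-structure} on $\cA$ is a collection of maps
$$m_n:\cA(X_0,X_1)\otimes\ldots\otimes\cA(X_{n-1},X_n)\to\cA(X_0,X_n)$$
of degree $2-n$, given for transversal sequences and satisfying the
$A_\infty$-constraints on such sequences, where $m_1=0$ and $m_2$ is the
product of $\cA$. A {\it homotopy} between two structures is an
$A_\infty$-functor $(f_n)$, again defined on transversal sequences, which is
the identity on objects and has $f_1=\id$. Homotopies are invertible. For a
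given $m$, any collection of maps $f_n$ of degree $1-n$, $n\ge2$, is a homotopy
from $m$ to a unique structure (\cite{P1}, lemma 1.1).

Let $C^{n,-s}$ be the space of collections of $n$-linear maps as above, of
degree $-s$. We denote by $HH^{n,-s}(\cA)$ the cohomology of the differential
\begin{align*}
\delta c(a_1,\ldots,a_{n+1})={}&(-1)^{s\deg a_1}a_1c(a_2,\ldots,a_{n+1})
+\sum_{l=1}^n(-1)^lc(\ldots,a_la_{l+1},\ldots)\\
&+(-1)^{n+1}c(a_1,\ldots,a_n)a_{n+1}.
\end{align*}
We always assume that $s\ge1$. The product $m_3$ is a cocycle, and its class
$[m_3]\in HH^{3,-1}$ is a homotopy invariant.

\begin{lem}\label{obstr}
Assume that $HH^{n,-s}(\cA)=0$ for $n<3s-1$. Then $m\mapsto[m_3]$ is a
bijection from the set of homotopy classes of $A_\infty$-structures to the set
of classes in $HH^{3,-1}$ whose Gerstenhaber square in $HH^{5,-2}$ is zero. If
in addition $HH^{2,-1}=0$ and $C^{l,-l}=0$ for all $l\ge1$, then two structures
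are connected by at most one homotopy.
\end{lem}

\begin{proof}
We use two standard facts (see \cite{P2}, 2.2, and for transversal products
\cite{E}, 3.5).

First, if $m_l=m'_l$ for $l<n$, then $m'_n-m_n$ is a cocycle in $C^{n,2-n}$. A
homotopy with $f_l=0$ for $1<l<n-1$ preserves $m_l$ for $l<n$ and adds
$\pm\delta f_{n-1}$ to $m_n$. We have $HH^{n,2-n}=0$ for $n\ge4$. So if
$[m_3]=[m'_3]$, we can make the products equal one after another. The infinite
composition of these homotopies is defined, since each of its components
stabilizes.

Second, if $m_3,\ldots,m_{n-1}$ satisfy the constraints involving no later
products, then the next constraint has the form $\delta m_n=\Phi_n$, where
$\Phi_n\in C^{n+1,2-n}$ is a cocycle. The class of $\Phi_4$ is, up to sign, the
Gerstenhaber square of $[m_3]$, and $HH^{n+1,2-n}=0$ for $n\ge5$. This gives
the image of our map.

Finally, the first non-zero component $f_n$, $n\ge2$, of a homotopy from $m$ to
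itself would be a cocycle in $C^{n,1-n}$. Under the additional assumptions
$HH^{n,1-n}=0$ and $C^{n-1,1-n}=0$, so there is no such component.
\end{proof}

\subsection{The canonical structure}

Let $\cE$ be an exact category. For a family $\cC$ of objects of $D^b(\cE)$ we
use the same letter for the ordinary category they form, and write $\cC^{\gr}$
for the graded category with morphisms $\bigoplus_q\Hom(X,Y[q])$. For
$X,Y\in\cE$ these spaces vanish when $q<0$ and are the Yoneda groups
$\Ext^q(X,Y)$ when $q\ge0$ (see \cite{Po}, appendix A). The algebra $Z(\cE)$
acts termwise on complexes, and so acts on $HH^{n,-s}(\cC^{\gr})$.

By a {\it triple at $Y$} we mean a short exact sequence in $\cE$
$$\sigma:\quad 0\to Y\xrightarrow{\,i\,}Y'\xrightarrow{\,p\,}Y''\to0.$$
Its class is denoted by $e\in\Ext^1(Y'',Y)$, so that $ip=0$, $pe=0$, $ei=0$.
Let $\sigma_1,\sigma_2$ be two triples and let $f:Y_1\to Y_2$ satisfy
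$e_1fi_2=0$. Then $fi_2$ factors through $i_1$, so $f$ extends to a morphism of
triples:
\begin{equation}\label{morph}
fi_2=i_1f',\qquad f'p_2=p_1f'',\qquad f''e_2=e_1f.
\end{equation}

The structure $m^{\can}$ on $D^b(\cE)^{\gr}$ is a minimal model of the dg
quotient \cite{D} of bounded complexes by acyclic ones. It is defined up to
homotopy and can be restricted to any family of objects with any notion of
transversality. The same is true for $m^\la$, and
$[m_3^\la]=\la[m_3^{\can}]$. The Massey product of the sides of an exact
triangle contains $\pm\id$. Therefore (cf.\ \cite{P2}, 3.2)
\begin{equation}\label{massey}
m_3^{\can}(i,p,e)=\pm\id_Y\qquad\text{if }\Hom(Y',Y)=0,
\end{equation}
because in this case the Massey product has no indeterminacy.

\section{Transversal $A_\infty$-structures on an exact category}

\subsection{Families with enough triples}

\begin{defi}\label{enough}
Let $\cC$ be a family of objects of $\cE$ with a notion of transversality. We
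say that $\cC$ {\it has enough triples} if for every $Y\in\cC$, every finite
$T\subset\cC$ and finitely many classes $a_\alpha\in\Ext^{>0}(Z_\alpha,Y)$,
$Z_\alpha\in\cC$, there is a triple at $Y$ such that

\noindent (i) $a_\alpha i=0$ for all $\alpha$;

\noindent (ii) $Y'$ and $Y''$ are finite direct sums of members of $\cC$, these
summands are transversal to all objects of $T$, and the summands of $Y'$ are
transversal to those of $Y''$.

\noindent We call $\cC$ {\it ample} if one can also achieve that

\noindent (iii) $\Hom(Y',Z)=0$ for all $Z\in T$.
\end{defi}

For example, $\cE$ itself always has enough triples. Indeed, a Yoneda class is
killed by the first arrow of an exact sequence representing it, and one takes
the push-out of finitely many such arrows.

\begin{thm}\label{exact}
(a) If $\cC$ has enough triples then $HH^{n,-s}(\cC^{\gr})=0$ for $n<3s$. Hence
$m\mapsto[m_3]$ is a bijection between the homotopy classes of
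$A_\infty$-structures on $\cC^{\gr}$ and $HH^{3,-1}(\cC^{\gr})$.

\noindent
(b) If $\cC$ is ample then there is an injective $Z(\cE)$-linear map
$\zeta:HH^{3,-1}(\cC^{\gr})\to Z(\cC)$ which sends $[m_3^{\can}]$ to an
invertible element. In particular, if $Z(\cC)=k$ then every
$A_\infty$-structure is homotopic to $m^\la$ for a unique $\la\in k$.
\end{thm}

We begin with a reduction. Let $\cC^\oplus$ be the family of formal finite
direct sums of members of $\cC$, two sums being transversal if every summand of
one is transversal to every summand of the other. The conditions of definition
\ref{enough} pass to $\cC^\oplus$: choose triples at the summands of $Y$ in
turn, each time adding the new objects to $T$. Cochains extend to $\cC^\oplus$
by the rule of matrix multiplication. This extension commutes with $\delta$, is
split by restriction, and sends a canonical structure to a canonical one. Also
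$Z(\cC^\oplus)=Z(\cC)$.

So we may and will assume that $Y'$ and $Y''$ in definition \ref{enough} belong
to $\cC$. In the rest of this section all triples have their terms in $\cC$. A
triple is called {\it general} if $Y'$ and $Y''$ are transversal to each other
and to the finitely many objects that appeared earlier in the argument.

\subsection{Bar complexes}

Fix $X\in\cC$. For $Y\in\cC$, a finite set $S\subset\cC$ and $r\ge1$ we define
a chain complex $K_r(Y)=K_r^S(Y)$. Its $n$-th term, $n\ge1$, is spanned by the
tensors $[a_1|\ldots|a_n]$ of homogeneous morphisms
$$X\xrightarrow{a_1}X_1\to\ldots\to X_{n-1}\xrightarrow{a_n}Y$$
such that $\sum\deg a_l=r$, $\deg a_1>0$, and the objects $X_1,\ldots,X_{n-1}$
of $\cC$ are transversal to each other and to all objects of $S$. No
transversality is required of $X$ and $Y$. The terms with $n\le0$ are zero, and
$$\pa[a_1|\ldots|a_n]=\sum_{l=1}^{n-1}(-1)^l[a_1|\ldots|a_la_{l+1}|\ldots|a_n].$$
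Let $K_r^+(Y)$ be the subcomplex where $\deg a_n>0$, and let
$\ov K_r(Y)=K_r(Y)/K_r^+(Y)$.

Multiplying the last entry by $b:Y\to Z$ gives a chain map $w\mapsto wb$ from
$K_r(Y)$ to $K_{r+\deg b}(Z)$. If $w$ has length $n$, and $Y$ is transversal to
$S$ and to the intermediate objects of $w$, then $[w|b]$ is defined and
\begin{equation}\label{cone}
\pa[w|b]=[\pa w|b]+(-1)^nwb.
\end{equation}

The theorem depends on the following estimate.

\begin{lem}\label{bar}
For all $S$ and $Y$ one has
$$H_n(K_r^+(Y))=0\ \text{ for }n<3r-2,\qquad
H_n(\ov K_r(Y))=0\ \text{ for }n<3r-1.$$
The same is true if the condition $\deg a_1>0$ is omitted from the definition.
\end{lem}

\begin{proof}
The argument is the same for both versions. Denote the two assertions by
$(A_r)$ and $(B_r)$. The assertion $(A_1)$ is trivial.

\noindent
(i) $(A_r)$ implies $(B_r)$. Filter $\ov K_r^S(Y)$ by the number $j\ge1$ of
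entries which follow the last entry of positive degree. These entries form a
string $Z_0\to\ldots\to Z_{j-1}\to Y$ of morphisms of degree zero. A term of
$\pa$ in which one of them is multiplied has smaller $j$. So the $j$-th graded
piece is a direct sum of complexes $K_r^{+,S'}(Z_0)$ with
$S'=S\cup\{Z_0,\ldots,Z_{j-1}\}$, shifted by $j$. It has no homology in degrees
$<3r-2+j$.

\noindent
(ii) $(B_r)$ implies $(A_{r+1})$. Let $z\in K_{r+1}^+(Y)$ be a cycle of length
$n<3r+1$. Choose a triple $\sigma_1$ at $Y$ such that $zi_1=0$. The sequence of
complexes
$$K_r(Y)\xrightarrow{i_1}K_r(Y_1')\xrightarrow{p_1}K_r(Y_1'')
\xrightarrow{e_1}K_{r+1}(Y)\xrightarrow{i_1}K_{r+1}(Y_1')$$
is exact, by the long exact sequence of $\Ext$ applied to the last entry. Hence
we can find successively $z''$, $z'$ and $w$, of lengths $n$, $n-1$ and $n-2$,
such that
$$z=z''e_1,\qquad\pa z''=z'p_1,\qquad\pa z'=wi_1.$$
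We have $(\pa w)i_1=0$, and multiplication by the monomorphism $i_1$ is
injective on $\ov K_r(Y)$. So $w$ is a cycle in $\ov K_r(Y)$. Since
$n-2<3r-1$, there is $v$ with $w-\pa v\in K_r^+(Y)$. Replacing $z'$ by
$z'-vi_1$, we may assume that $w\in K_r^+(Y)$.

Now choose a general triple $\sigma_2$ at $Y$ such that $e_1i_2=0$ and
$wi_2=0$. Apply (\ref{morph}) to $f=\id_Y$ and put $y''=z''f''$, $y'=z'f'$.
Then
$$z=y''e_2,\qquad\pa y''=y'p_2,\qquad\pa y'=wi_2=0.$$
By (\ref{cone}),
$$\pa\big([y''|e_2]+(-1)^n[y'|p_2|e_2]\big)=(-1)^nz.$$
Both chains on the left lie in $K_{r+1}^+(Y)$, so $z$ is a boundary.
\end{proof}

\subsection{Torsion modules}

A {\it module} is a covariant linear functor from the ordinary category $\cC$
to vector spaces. We write the action on the right and set $h^Y=\Hom(Y,-)$. An
element $q\in Q(Y)$ is called {\it torsion} if $qi=0$ for some triple at $Y$.

Torsion elements form a submodule. Indeed, suppose that $q_li_l=0$ and
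$f_l:Y_l\to Z$ for $l=1,2$. Choose a triple at $Z$ with $e_lf_li=0$. Then
$f_li$ factors through $i_l$, and so $(q_1f_1+q_2f_2)i=0$.

\begin{lem}\label{tors}
Let $P$ be a bounded below chain complex of projective modules with $H_q(P)=0$
for $q<t$. Then $H^n\Hom(P,N)=0$ for $n<t$ and every module $N$. If each
$H_q(P)$ is an extension of torsion modules and $N=h^{X_0}$ with $X_0\in\cC$,
then the vanishing holds for $n<t+2$.
\end{lem}

\begin{proof}
There is a spectral sequence $\Ext^l(H_q(P),N)\Rightarrow H^{l+q}\Hom(P,N)$. So
it suffices to show that $\Hom(H,N)=\Ext^1(H,N)=0$ when $H$ is torsion and
$N=h^{X_0}$. The first equality holds because $N$ has no non-zero torsion
elements.

Let $0\to N\to Q\to H\to0$ be an extension. Given $h\in H(Y)$, choose a triple
with $hi=0$ and a lift $q\in Q(Y)$ of $h$. Then $qi\in N(Y')$ and $qip=0$, so
$qi=\nu i$ for some $\nu\in N(Y)$. Thus $q-\nu$ is a torsion lift of $h$. Hence
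the torsion submodule of $Q$ maps isomorphically to $H$, and the extension
splits.
\end{proof}

Let $P=P(X,S,r)$ be the complex of modules with $P_n(Y)=\ov K_r^S(Y)_{n+1}$.
Its terms are direct sums of modules $h^{X_n}$, hence are projective, and
$P_n=0$ for $n\le0$. By lemma \ref{bar} it has no homology in degrees $<3r-2$.

All its homology is torsion. To see this, let $w\in K_r(Y)$ satisfy
$\pa w\in K_r^+(Y)$, and choose a general triple with $(\pa w)i=0$. Then
$wi=\pm\pa[wi|\id_{Y'}]$ by (\ref{cone}).

\subsection{Vanishing of the obstructions}

\begin{proof}[Proof of theorem \ref{exact}(a)]
Say that a string $(a_1,\ldots,a_n)$ of homogeneous morphisms has type $(r,j)$
if its total degree is $r$ and $a_{j+1}$ is its first entry of positive degree.
A cochain in $C^{n,-s}$ can be non-zero only for $r\ge s$. We order the types
lexicographically. The value of $\delta c$ on a string involves only the values
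of $c$ on strings of the same or smaller type. The terms of the same type are
the inner terms with $l>j$ and, if the last entry has degree zero, the last
term.

Consequently, the graded piece of type $(r,j)$ of the complex $C^{\bullet,-s}$
is, up to the sign of the differential, a product of complexes
$$\Hom\big(P(X_j,\{X_0,\ldots,X_j\},r),\ \Ext^{r-s}(X_0,-)\big)$$
shifted by $j$. The product is taken over transversal sequences
$(X_0,\ldots,X_j)$ and over a basis of
$\Hom(X_0,X_1)\otimes\ldots\otimes\Hom(X_{j-1},X_j)$. By lemma \ref{tors} this
piece has no cohomology in degrees $<3r-2+j$, and for $r=s$ it has none in
degrees $<3s+j$. Thus all the pieces are exact in degrees $<3s$, and all except
that of type $(s,0)$ are exact in degree $3s$.

Let $c$ be a cocycle in $C^{n,-s}$ with $n<3s$. Its component of the smallest
type is a cocycle of the corresponding piece. We remove it by subtracting the
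coboundary of a cochain supported on this type, and pass to the next type. As
$j<n$, every type is reached after finitely many steps. The correcting cochains
have disjoint supports, so their sum is defined, and its coboundary is $c$.
This proves the vanishing. The assertion about $A_\infty$-structures follows
from lemma \ref{obstr}.
\end{proof}

The same argument shows that {\it a cocycle in $C^{3,-1}$ is a coboundary as
soon as its component of type $(1,0)$ is a coboundary in the graded piece.}

\subsection{Triple products}

\begin{proof}[Proof of theorem \ref{exact}(b)]
Let $c\in C^{3,-1}$ be a cocycle. It vanishes when all three arguments have
degree zero. For a transversal pair $(X,Y)$ and $a\in\Ext^1(X,Y)$ choose a
general triple at $Y$ with $ai=0$, and set
$$\phi(a)=c(a,i,p)\,e\in\Ext^1(X,Y).$$
If $c=\delta g$ then $c(a,i,p)=-g(a,i)p$, so $\phi=0$.

\noindent
(i) {\it If $\phi=0$ for all choices, then $c$ is a coboundary.} Fix $X$, and
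let $P=P(X,\{X\},1)$, $N=h^X$. We have to show that the class of $c$ in
$H^3\Hom(P,N)$ is zero.

For every $Y$ transversal to $X$ and every $a\in\Ext^1(X,Y)$ fix a triple as
above. Let $F$ be the direct sum over all such $a$ of the complexes
$h^{Y''}\to h^{Y'}\to h^Y$, placed in degrees $3,2,1$. Its only homology is
$H_1(F)$, which is torsion. Sending the three generators to $-[a|i|p|\id]$,
$[a|i|\id]$ and $[a|\id]$, we get a chain map $F\to P$ which is surjective in
degree $1$. So its cone satisfies the assumptions of lemma \ref{tors} with
$t=2$. Therefore the map
$$H^3\Hom(P,N)\to H^3\Hom(F,N)=\prod_a\Hom(X,Y'')/\Hom(X,Y')p$$
is injective. It sends $c$ to the collection of the classes of $-c(a,i,p)$.
These classes are zero, since $c(a,i,p)e=0$.

\noindent
(ii) {\it Naturality of $\phi$.} Consider a morphism of triples (\ref{morph}),
where $ai_1=0$ and the triples $\sigma_1$, $\sigma_2$ are general. The cocycle
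equations on $(a,i_1,f',p_2)$ and on $(a,i_1,p_1,f'')$ give
\begin{equation}\label{nat}
c(a,fi_2,p_2)e_2=c(a,i_1,f'p_2)e_2=c(a,i_1,p_1)f''e_2=c(a,i_1,p_1)e_1f.
\end{equation}
Any two triples at $Y$ map to a third general one, with $f=\id_Y$. So
$\phi(a)$ does not depend on the triple. In particular, it is linear in $a$.

If $(X,Y_1,Y_2)$ is transversal, the cocycle equation on $(a,f,i_2,p_2)$
identifies the left side of (\ref{nat}) with $\phi(af)$. If $g:W\to X$ and
$(W,X,Y)$ is transversal, we can use the cocycle equation on $(g,a,i,p)$. We
obtain
$$\phi(af)=\phi(a)f,\qquad\phi(ga)=g\phi(a)$$
whenever the three objects involved are transversal.

\noindent
(iii) {\it The central element.} Choose a general triple $\sigma$ at $Y$ with
$\Hom(Y',Y)=0$. We have $p\phi(e)=\phi(pe)=0$, so $\phi(e)=e\zeta_\sigma$ for a
unique endomorphism $\zeta_\sigma$ of $Y$. Suppose that $a\in\Ext^1(X,Y)$
satisfies $ai=0$ and that $(X,Y'',Y)$ is transversal. Then $a=ge$ for some $g$,
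and hence $\phi(a)=a\zeta_\sigma$. Applying this to the classes of two given
triples, with a third triple as $\sigma$, we see that $\zeta_\sigma=\zeta_Y$
depends only on $Y$. It also follows that $\phi(a)=a\zeta_Y$ for all
transversal pairs $(X,Y)$.

Let $f:Y\to Z$ with $(Y,Z)$ transversal. Take a general triple at $Y$ with
$\Hom(Y',Z)=0$. Then $e\zeta_Yf=\phi(ef)=ef\zeta_Z$, which implies
$\zeta_Yf=f\zeta_Z$. For an arbitrary $f:Y\to Z$ take a general triple at $Z$.
By the previous case $\zeta_Yfi=fi\zeta_{Z'}=f\zeta_Zi$, and we can cancel $i$.
Thus $\zeta=(\zeta_Y)$ lies in $Z(\cC)$. The map $[c]\mapsto\zeta$ is
$Z(\cE)$-linear, and it is injective by (i).

\noindent
(iv) The cocycle $c=m_3^{\can}$ is defined on all sequences of objects. Its
cocycle equation on $(a,i,p,e)$ reads $\phi(a)=a\,c(i,p,e)$. By (\ref{massey})
we get $\zeta_Y=\pm\id_Y$ for every $Y$.
\end{proof}

\begin{rem}
The bound $3s$ is optimal. Let $\cC$ be ample, with all pairs transversal, and
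take a triple at $Y\ne0$ with $\Hom(Y',Y)=0$. Every coboundary in $C^{3s,-s}$
vanishes on the string $(i,p,e,\ldots,i,p,e)$. The $s$-th cup power of
$m_3^{\can}$ takes the value $\pm\id_Y$ on it.
\end{rem}

\section{$A_\infty$-structures on the derived category}

\subsection{Statement and truncations}

In this section $\cT=D^b(\cE)$ and all pairs of objects are transversal. We
will consider the following condition, modelled on a part of Orlov's definition
of an ample sequence \cite{Or}:

\smallskip\noindent
$(*)$ for all $A,B\in\cE$ there is an admissible epimorphism $P\to A$ such that
$\Hom(B,P)=0$.

\begin{thm}\label{derived}
(a) For every exact category $\cE$ one has $HH^{n,-s}(\cT^{\gr})=0$ for
$n<3s-1$. Hence the homotopy classes of $A_\infty$-structures on $\cT^{\gr}$
correspond bijectively to the classes in $HH^{3,-1}(\cT^{\gr})$ with zero
Gerstenhaber square.

\noindent
(b) Let $\cE$ be idempotent complete and satisfy $(*)$. Then the vanishing
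holds for $n<3s$, and both $HH^{3,-1}(\cT^{\gr})$ and $HH^{3,-1}(\cE^{\gr})$
are free $Z(\cE)$-modules with basis $[m_3^{\can}]$. Hence on both categories
the homotopy classes of $A_\infty$-structures are parametrized by $Z(\cE)$.
\end{thm}

Let $\cT^{\ge a}$ (resp.\ $\cT^{\le a}$) be the smallest strictly full
subcategory of $\cT$ which is closed under extensions and contains $A[-j]$ for
all $A\in\cE$ and $j\ge a$ (resp.\ $j\le a$). Put
$\cT^{[a,b]}=\cT^{\ge a}\cap\cT^{\le b}$. These subcategories exhaust $\cT$,
and $\Hom(\cT^{\le a-1},\cT^{\ge a})=0$. The stupid truncation includes every
$C\in\cT$ in an exact triangle
\begin{equation}\label{trunc}
C'\to C\to C''\to C'[1],\qquad C'\in\cT^{\ge a},\quad C''\in\cT^{\le a-1}.
\end{equation}
Filtrations of this kind are studied in \cite{Po}, appendix B.

\begin{lem}\label{trlem}
(a) Let $a\le c$ and $W\in\cT^{\le c}$. Any finite set of morphisms from
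objects of $\cT^{\ge a}$ to $W$ factors through a morphism $R\to W$ such that
$R\in\cT^{[a,c]}$ and $\Cone(R\to W)\in\cT^{\le a-1}$.

\noindent
(b) If $(*)$ holds and $F\in\cT^{\le a}$, then (\ref{trunc}) can be chosen so
that $\Hom(F,C')=0$.

\noindent
(c) If $\cE$ is idempotent complete, then every object of $\cT^{[0,0]}$ is
isomorphic to an object of $\cE$.
\end{lem}

\begin{proof}
(a) Let $B\to W$ be the sum of the given morphisms and let $C$ be its cone.
Choose (\ref{trunc}), and let $R$ be the fibre of the composition
$W\to C\to C''$. By the octahedral axiom $B\to W$ factors through $R$, and $R$
is an extension of $C'$ by $B$. So $R\in\cT^{\ge a}$. It is also an extension
of $W$ by $C''[-1]$, so $R\in\cT^{\le c}$.

(b) The object $F$ is built by extensions from finitely many objects
$B_\alpha[-j]$ with $B_\alpha\in\cE$, $j\le a$. Choose an admissible
epimorphism $P\to C^a$ with $\Hom(\bigoplus B_\alpha,P)=0$. Then
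$\Hom(F,P[-a])=0$. Replace the terms $C^{a-1}\to C^a$ of the complex $C$ by
$C^{a-1}\times_{C^a}P\to P$. We get a quasi-isomorphic complex. Its truncation
$C'$ is an extension of $P[-a]$ by an object of $\cT^{\ge a+1}$, so
$\Hom(F,C')=0$.

(c) The Gabriel--Quillen embedding realizes $\cE$ as a full exact subcategory
of an abelian category, closed under extensions and kernels of epimorphisms
(\cite{TT}, A.7.1 and A.7.16). A bounded complex $C$ lying in $\cT^{\le0}$ has
no cohomology in positive degrees there. By descending induction its cocycle
objects in degrees $\ge0$ belong to $\cE$. So $C$ is isomorphic in $\cT$ to its
canonical truncation $\tau_{\le0}C$. Now apply the dual statement to
$\tau_{\le0}C$.
\end{proof}

\subsection{Lowering the amplitude}

Fix integers $a\le b$, an object $E\in\cT^{\ge a}$, and put
$\cB=\cT^{[a,b-1]}$. For a contravariant linear functor $G$ from $\cT$ to
vector spaces let $\Gamma(G)$ be the complex with $\Gamma_0(G)=G(E)$ and
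$$\Gamma_n(G)=\bigoplus_{B_1,\ldots,B_n\in\cB}
\Hom(E,B_1)\otimes\ldots\otimes\Hom(B_{n-1},B_n)\otimes G(B_n).$$
Its differential is $\pa=\sum_{l=1}^n(-1)^ld_l$, where $d_l$ removes $B_l$ by
composing the two adjacent factors. The functor $\Gamma$ is exact. Put
$h_W=\Hom(-,W)$. If $R\in\cB$ then $\Gamma(h_R)$ is contractible, the
contraction being given by appending $\pm\id_R$.

The proof of the next lemma uses the periodic resolution associated with an
exact triangle (see Heller \cite{H}).

\begin{lem}\label{ampl}
Assume that $a<b$.

\noindent
(a) If $a\le c<b$ and $W\in\cT^{\le c}$, then $H_n\Gamma(h_W)=0$ for
$n<3(b-c)-1$.

\noindent
(b) If $W\in\cT^{\le a-1}$, then $H_n\Gamma(h_W)=0$ for $n<3(b-a)$. If moreover
$b=a+1$, then every class in $H_3\Gamma(h_W)$ is represented by a cycle
$[ue|i|p]\otimes\pi$, where
$$R_0[-1]\xrightarrow{\,e\,}R_2\xrightarrow{\,i\,}R_1\xrightarrow{\,p\,}R_0$$
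is an exact triangle with $R_0,R_1,R_2\in\cT^{[a,a]}$, $u:E\to R_0[-1]$,
$\pi:R_0\to W$ and $p\pi=0$.
\end{lem}

\begin{proof}
In case (b) put $c=a$. Let $z\in\Gamma_n(h_W)$ be a cycle. Apply lemma
\ref{trlem}(a) to its last entries. We get an exact triangle
$W_1\to R_0\xrightarrow{\pi}W\to W_1[1]$ with $R_0\in\cT^{[a,c]}$ and
$W_1\in\cT^{\le a}$, and a lift $z_0\in\Gamma_n(h_{R_0})$ of $z$. The chain
$\pa z_0$ comes from $\Gamma(h_{W_1})$. By the same lemma it comes from
$\Gamma(h_{R_1})$ for a morphism $R_1\to W_1$ such that $R_1\in\cT^{[a,a]}$ and
the cone lies in $\cT^{\le a-1}$.

Let $p:R_1\to R_0$ be the composition, and let $Q$ be the cokernel of
$h_{R_1}\to h_{R_0}$. Then $\pi$ induces a map $Q\to h_W$, and $z$ is the image
of a cycle of $\Gamma(Q)$. Let $R_2$ be the fibre of $p$, and put
$R_{l+3}=R_l[-1]$. We have a resolution
$$\ldots\to h_{R_3}\to h_{R_2}\to h_{R_1}\to h_{R_0}\to Q\to0.$$
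If $R_l\in\cB$ for all $l<t$, then dimension shifting gives
$H_n\Gamma(Q)=H_{n-t}\Gamma(\Omega_t)$, where $\Omega_t$ is the image of
$h_{R_t}\to h_{R_{t-1}}$. In particular, $H_n\Gamma(Q)=0$ for $n<t$.

The object $R_2$ is an extension of $R_1$ by $R_0[-1]$, so it lies in
$\cT^{[a,c+1]}$. Hence $R_l\in\cT^{[a,c+\lfloor(l+1)/3\rfloor]}$, and we can
take $t=3(b-c)-1$. This proves (a).

In case (b) the cone of $p$ is an extension of $W$ by $\Cone(R_1\to W_1)$, so
it lies in $\cT^{\le a-1}$. Therefore $R_2\in\cT^{[a,a]}$, and we can take
$t=3(b-a)$. If $b=a+1$, then $H_3\Gamma(Q)=H_0\Gamma(\Omega_3)$ is a quotient
of $\Omega_3(E)$, which consists of the elements $ue$. The three connecting
homomorphisms send the cycle $[ue|i|p]\otimes\id_{R_0}$ of $\Gamma(Q)$
successively to $\pm[ue|i]\otimes p$, to $\pm[ue]\otimes i$, and to $\pm ue$.
This gives the last assertion.
\end{proof}

\subsection{Hochschild cohomology of the ordinary category}

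Let $M(F,E)$ be a bimodule over $\cT$, contravariant in $F$ and covariant in
$E$. We say that $M$ has {\it level $s$} if each functor $M(F,-)$ takes exact
triangles to exact sequences, and $M(F,E)=0$ whenever $\Hom(F[s],E)=0$. The
example we need is $M_s(F,E)=\Hom(F,E[-s])$.

For a full subcategory $\cB\subset\cT$ consider the Hochschild chain complex
$$C_n(\cB)=\bigoplus_{E_0,\ldots,E_n\in\cB}
\Hom(E_0,E_1)\otimes\ldots\otimes\Hom(E_{n-1},E_n)\otimes M(E_0,E_n)^*$$
with the differential $\sum_{l=0}^n(-1)^ld_l$, where $d_l$ removes $E_l$.
Denote its homology by $H_n(\cB)$. The dual complex is the Hochschild cochain
complex with coefficients in $M^{**}$, so that $HH^n(\cB,M^{**})=H_n(\cB)^*$.
Let $\cG\subset\cT$ consist of the objects isomorphic to shifts of objects of
$\cE$.

\begin{lem}\label{ungr}
Let $M$ have level $s\ge1$. Then $H_n(\cT)=0$ and $HH^n(\cT,M)=0$ for
$n<3s-1$. Under the assumptions of theorem \ref{derived}(b) this holds for
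$n<3s$, and for $s=1$ the restriction $HH^3(\cT,M)\to HH^3(\cG,M)$ is
injective.
\end{lem}

\begin{proof}
(i) Let $a\le b$. Filter $C(\cT^{[a,b]})/C(\cT^{[a,b-1]})$ by the largest index
$j$ such that $E_j\notin\cT^{[a,b-1]}$. The maps $d_l$ with $l\le j$ lower this
filtration. So the $j$-th graded piece is a direct sum of complexes $\Gamma(G)$
shifted by $j$, where $E=E_j$ and $G=M(E_0,-)^*$. Put $c=b-s$. Since
$E_0[s]\in\cT^{\le c}$, the cohomological functor $G$ vanishes on
$\cT^{\ge c+1}$. In particular, $\Gamma(G)=0$ if $c<a$.

\noindent
(ii) We claim that every cycle $z$ of $\Gamma(G)$ is the image of a cycle of
$\Gamma(h_W)$ under a map $h_W\to G$, where $W\in\cT^{\le c}$, and that under
$(*)$ one can take $W\in\cT^{\le c-1}$.

The last entries of $z$ define an element $\xi\in G(B)$, where $B$ is a finite
direct sum. So $z$ is the image of a chain $z'\in\Gamma(h_B)$ under
$\xi:h_B\to G$. We can write $\pa z'$ with last entries in the kernel of this
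map. Let $g:B'\to B$ be the sum of these entries. Then $G(g)\xi=0$, so $\xi$
comes from $G(C)$, where $C=\Cone(g)$. By (\ref{trunc}), or by lemma
\ref{trlem}(b) with $F=E_0[s]$, there is an exact triangle $C'\to C\to W$ with
$G(C')=0$ and with $W$ in the required subcategory. Hence $\xi$ comes from
$G(W)$. The composition $B'\to B\to W$ is zero, so the image of $z'$ in
$\Gamma(h_W)$ is a cycle. This proves the claim.

\noindent
(iii) By lemma \ref{ampl}(a) we get $H_n\Gamma(G)=0$ for $n<3s-1$. Under $(*)$
the vanishing holds for $n<3s+2$ if $c>a$, by the same statement, and for
$n<3s$ if $c=a$, by lemma \ref{ampl}(b). We have $C(\cT^{[a,a-1]})=0$, and
$C(\cT)$ is the directed union of the complexes $C(\cT^{[a,b]})$. So induction
on $b$ gives the stated vanishing of $H_n(\cT)$.

\noindent
(iv) Let $s=1$, under the assumptions of theorem \ref{derived}(b). We show that
$H_3(\cG)\to H_3(\cT)$ is surjective. By the estimates in (iii), the map
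$H_3(\cT^{[a,a+1]})\to H_3(\cT^{[a,b]})$ is surjective for $b>a$. Also
$C(\cT^{[a,a]})=0$, and in the filtration of $C(\cT^{[a,a+1]})$ only the
subcomplex $j=0$ can have homology in degree $3$. By (ii) and lemma
\ref{ampl}(b), this homology is spanned by cycles $[ue|i|p]\otimes\xi$, where
$\xi\in M(E,R_0)^*$ vanishes on $M(E,R_1)p$. The boundary of the Hochschild
chain $[u|e|i|p]\otimes\xi$ is
$$[e|i|p]\otimes\xi'-[ue|i|p]\otimes\xi,\qquad\text{where }\xi'(x)=\xi(ux).$$
The first term lies in $C(\cG)$ by lemma \ref{trlem}(c).

\noindent
(v) The bimodule $M'=M^{**}/M$ again has level $s$, and there is an exact
sequence
$$HH^{n-1}(\cT,M')\to HH^n(\cT,M)\to H_n(\cT)^*.$$
The vanishing of $HH^n(\cT,M)$ follows by induction on $n$, for all $M$ of
level $s$ at once. In the situation of (iv) we also see that the composition
$HH^3(\cT,M)\to H_3(\cT)^*\to H_3(\cG)^*$ is injective. It factors through
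$HH^3(\cG,M)$.
\end{proof}

\subsection{Passage to the graded category}

\begin{proof}[Proof of theorem \ref{derived}]
There is an exact sequence (cf.\ Muro \cite{M1})
\begin{equation}\label{les}
HH^{n-1}(\cT,M_s)\to HH^{n,-s}(\cT^{\gr})\to HH^n(\cT,M_s),
\end{equation}
in which the second map restricts a cochain to morphisms of degree zero. Let us
recall why.

Put $\cA=\cT^{\gr}$ and $U=\cA\otimes_{\cT}\cA$. Each component $\cA^q$ is
representable over $\cT$ in either variable, so the multiplication maps
$\cA^l\otimes_{\cT}\cA^q\to\cA^{l+q}$ are isomorphisms. Hence the degree $q$
part of $U$ is $\bigoplus_{l\in\mathbb Z}\cA^q$. For every object choose an
invertible morphism $t$ of degree $1$ starting at it. The formula
$\theta(x\otimes y)=xt\otimes t^{-1}y$ defines an automorphism of the bimodule
$U$ which shifts the index $l$ by one. Thus we have an exact sequence of graded
$\cA$-bimodules
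$$0\to U\xrightarrow{1-\theta}U\to\cA\to0.$$
Inducing the bar resolution of $\cT$ to $\cA$, we get a projective resolution
of $U$, contained in the bar resolution of $\cA$. Now take $\Ext$ into $\cA$,
with the grading shifted by $-s$ and the left action twisted by the sign in the
formula for $\delta$. This gives (\ref{les}).

Both vanishing statements follow from (\ref{les}) and lemma \ref{ungr}. With
lemma \ref{obstr} this proves (a).

In case (b) we claim that the restriction
$HH^{3,-1}(\cT^{\gr})\to HH^{3,-1}(\cE^{\gr})$ is injective. Every object of
$\cG^{\gr}$ is isomorphic to an object of $\cE$ by a homogeneous isomorphism.
So $\cG^{\gr}$ and $\cE^{\gr}$ have equivalent categories of graded bimodules,
and restriction identifies their Hochschild cohomology. Thus a class in the
kernel has zero image in $HH^3(\cG,M_1)$. By lemma \ref{ungr} and (\ref{les})
it is zero.

Next, the opposite category of $\cE$ is ample in the sense of definition
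\ref{enough}. Indeed, finitely many classes of positive degree starting at $Y$
are killed by an admissible epimorphism $A\to Y$, and we precompose it with
$P\to A$ given by $(*)$ for $B=\bigoplus_{Z\in T}Z$. Passing to the opposite
category preserves the Hochschild cohomology, the centre and, up to sign, the
canonical class. So by theorem \ref{exact}(b) the map
$$Z(\cE)\to HH^{3,-1}(\cE^{\gr}),\qquad z\mapsto z[m_3^{\can}],$$
is an isomorphism. It factors through the injective restriction map above,
which is therefore also an isomorphism. It remains to apply lemma \ref{obstr}
and theorem \ref{exact}(a).
\end{proof}

\section{Application to varieties}

\subsection{Classification}

\begin{thm}\label{geom}
Let $X$ be a proper scheme over $k$ such that $\dim X>0$ and $H^0(X,\cO)=k$. On
each of the following graded categories every $A_\infty$-structure is homotopic
to $m^\la$ for a unique $\la\in k$:

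\noindent
(1) $\coh X$ and $D^b(\coh X)$;

\noindent
(2) for projective $X$, the category $\Perf X=D^b(\Vect X)$;

\noindent
(3) for projective $X$, the category $\Vect X$, with any notion of
transversality such that $(V,W)$ is transversal whenever $V^\vee\otimes W$ is
globally generated and $\Hom(W,V)=0$;

\noindent
(4) for a smooth curve $X$, the category of line bundles. Here either all pairs
are transversal, or transversality is invariant under tensoring with a line
bundle and has the following property: given $d\in\mathbb Z$ and finitely many
line bundles, there are infinitely many classes of line bundles $L$ of degree
$d$ such that $L$ and $L^2$ are transversal to all of them.
\end{thm}

\begin{proof}
(1) We check that $\coh X$ satisfies $(*)$ and has centre $k$, so that theorem
\ref{derived}(b) applies. (For smooth $X$ compare lemmas A and C of \cite{Ol}.)
By Deligne's formula a local section of a coherent sheaf extends to a morphism
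from a coherent ideal. So every coherent sheaf is a quotient of a finite direct
sum of ideals. A central element which vanishes on $\cO$ therefore vanishes
everywhere, and the centre is $k$. It also follows that in $(*)$ we may assume
$A\subset\cO$.

Since $H^0(X,\cO)=k$ and $\dim X>0$, no non-zero subsheaf of $\cO$ has finite
support. So the closure of every associated point of $X$ has positive
dimension. Choose disjoint finite sets $S_1,S_2$ of closed points, each meeting
all these closures, and let $I_1,I_2$ be their ideals. The map
$I_1^nA\oplus I_2^nA\to A$ is surjective for all $n$. The finite-dimensional
spaces $\Hom(B,I_l^nA)$ decrease with $n$. By Krull's theorem, the image of a
morphism in their intersection is a subsheaf of $\cO$ whose support misses
$S_l$. Such a subsheaf is zero. Hence these spaces vanish for $n\gg0$.

(2) Let $\cO(1)$ be very ample and $j>0$. The product of a section of
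$\cO(-j)$ with a section of $\cO(j)$ is a constant. This constant is zero
because $\cO(j)\not\simeq\cO$. As $\cO(j)$ is globally generated, we get
$H^0(\cO(-j))=0$. Every bundle $V$ embeds into a sum of copies of some
$\cO(l)$, so $H^0(V(-n))=0$ for $n\gg0$. Every bundle is also a quotient of a
sum of copies of $\cO(-n)$ for all $n\gg0$. This gives $(*)$ for $\Vect X$. It
also shows that any family of bundles containing all $\cO(n)$ has centre $k$.
Again theorem \ref{derived}(b) applies.

(3) By theorem \ref{exact}(b) we only have to check ampleness. Given $Y$, $T$
and the classes $a_\alpha$, take $n\gg0$ and consider the canonical embedding
of $Y$ as a subbundle of
$$Y'=\Hom(Y,\cO(n))^*\otimes\cO(n).$$
Let $Y''$ be the quotient. By Serre vanishing $a_\alpha i=0$. For $Z\in T$ the
bundles $Z^\vee\otimes Y'$ and $Z^\vee\otimes Y''$ are globally generated, and
$\Hom(Y',Z)=\Hom(Y'',Z)=0$. The bundle $(Y')^\vee\otimes Y''$ is a quotient of
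a trivial one. Finally, $\Hom(Y'',Y')=0$, since the map
$\Hom(Y',\cO(n))\to\Hom(Y,\cO(n))$ is an isomorphism.

(4) Given $Y$, $T$ and the classes $a_\alpha$, choose $L$ of large degree,
generated by two sections, such that $L$ and $L^2$ are transversal to $\cO$ and
to $Z\otimes Y^{-1}$ for all $Z\in T$. If all pairs are transversal, one can
pull back $L$ by a finite map to $\mathbb P^1$. In the other case our
assumption forces $k$ to be infinite, and then every line bundle of large
degree is generated by two sections. The Koszul sequence
$$0\to Y\to(Y\otimes L)^{\oplus2}\to Y\otimes L^2\to0$$
satisfies (i)--(iii) of definition \ref{enough}. So theorem \ref{exact}(b)
applies.
\end{proof}

\begin{cor}\label{ext}
In cases (3) and (4) every transversal $A_\infty$-structure is the restriction
of an $A_\infty$-structure on $\Perf X$ with all products defined. The latter
is unique up to homotopy.
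\end{cor}

\begin{proof}
Take a homotopy from the restriction of $m^\la$ to the given structure. Extend
its higher components by zero to all other sequences of objects, and apply the
result to $m^\la$ on $\Perf X$. This gives an extension. By case (2) any
extension is homotopic to some $m^\mu$, and restriction shows that $\mu=\la$.
\end{proof}

\begin{rem}
For $\la\neq0$ the map $a\mapsto\la^{\deg a}a$ is an isomorphism from $m^\la$
to $m^{\can}$. So up to isomorphism there are exactly two structures, the
trivial one and the canonical one. The assumption $\dim X>0$ is needed, since
for a point these two coincide. Case (4) does not extend to higher dimensions
as it stands. On $\mathbb P^2$ the Ext-spaces between line bundles have even
degrees, so $m_3=0$ and $m^\la=m^{-\la}$, although $m^{\can}$ is non-trivial
by \cite{P2}.
\end{rem}

\subsection{Line bundles on an elliptic curve}

Let $E$ be an elliptic curve over $k$. Consider a notion of transversality for
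line bundles as in case (4) of theorem \ref{geom}, and assume that transversal
bundles are not isomorphic. These are the conditions (i), (iii), (iv) and (v)
of \cite{P1}, section 2.1.

Fix one transversal sequence $(\cO,L_1,L_1M,L_1ML_2)$ with
$\deg L_1=\deg L_2=1$, $\deg M=-1$ and $L_1\not\simeq L_2$. It exists, since
its terms can be chosen in turn from infinite sets. On this sequence $m_3$ is a
map between one-dimensional spaces
\begin{equation}\label{one}
H^0(L_1)\otimes H^1(M)\otimes H^0(L_2)\to H^0(L_1ML_2).
\end{equation}

We recall from \cite{P1}, section 1.3, the meaning of cyclicity. The Serre
pairing defines a functional $\xi$ on the bar construction, supported on closed
strings of length $2$ and total degree $1$. A structure with bar differential
$d$ is cyclic if $\xi\circ d=0$. A homotopy with coalgebra map $F$ is cyclic if
$\xi\circ F=\xi$. These equations are imposed on the closed strings
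$Y\to Y_1\to\ldots\to Y_{n-1}\to Y$ with $(Y,Y_1,\ldots,Y_{n-1})$ transversal,
the terms of length one being discarded.

\begin{thm}\label{ell}
Let $m$ and $m'$ be arbitrary transversal $A_\infty$-structures on line bundles
on $E$. They are homotopic if and only if they give the same map (\ref{one}),
and in this case the homotopy is unique. If both structures are cyclic (resp.\
strictly compatible with tensoring by line bundles), then so is the homotopy.
\end{thm}

\begin{proof}
The bundles $L_1M$ and $ML_2$ are non-trivial of degree zero, so they have no
cohomology. Hence every coboundary vanishes on our sequence, and (\ref{one}) is
a homotopy invariant. By theorem \ref{geom}, for the first assertion it remains
to show that (\ref{one}) is non-zero for $m^{\can}$.

Let $s_l$ be a non-zero section of $L_l$, and let $\alpha$ be a \v Cech cocycle
with non-zero class in $H^1(M)$. Write $s_1\alpha=dh_1$ and $\alpha s_2=dh_2$.
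The product in question is the Massey product $\pm(h_1s_2-s_1h_2)$. Let $x$ be
the zero of $s_1$. The components of $h_1$ have a common value at $x$. This
value is non-zero, since otherwise $\alpha$ would be the coboundary of
$h_1/s_1$. Also $s_2(x)\ne0$, because $L_2\not\simeq\cO(x)$. So the product
does not vanish at $x$.

If $(Y,Z)$ is transversal and $\Ext^1(Y,Z)\ne0$, then $\deg Y>\deg Z$. A
cochain in $C^{l,-l}$ can be non-zero only on strings of elements of $\Ext^1$,
and takes values in $\Hom$. Hence $C^{l,-l}=0$, and the homotopy is unique by
lemma \ref{obstr} and theorem \ref{exact}(a). If $m$ and $m'$ are strictly
compatible with tensoring, then the pull-back of the homotopy by such a functor
is again a homotopy from $m$ to $m'$. By uniqueness it is the same one.

Finally, let $m$ and $m'$ be cyclic, and put $\eta=\xi\circ F-\xi$. Then
$\eta\circ d=0$, and $\eta$ vanishes in length $2$. Suppose that it vanishes in
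lengths $<n$, where $n\ge3$. Its component $\eta_n$ is supported in total
degree $n-1$. The closed strings at $Y$ of this degree form the complex
$K_{n-1}^{\{Y\}}(Y)$ with source $Y$, in the version without the condition on
$a_1$. Up to the signs of the suspension, $\pa$ is the part of $d$ given by
$m_2$. So $\eta_n$ vanishes on the boundaries of this complex.

The term of length $n-1$ of the complex is zero, because the degrees of the
bundles cannot decrease all the way along a closed string. Thus every chain of
length $n$ is a cycle. Since $n<3(n-1)-2$, it is a boundary by lemma \ref{bar}.
Hence $\eta_n=0$, and by induction $\eta=0$.
\end{proof}

\subsection{Products in the Fukaya category}

Let $k=\mathbb C$, and let $m^F$ be the transversal structure on $\Vect E$
coming from the Fukaya category of the torus (\cite{P1}, section 1.5). Its
double product is the standard one by \cite{PZ}. Suppose that
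$V^\vee\otimes W$ is globally generated and $\Hom(W,V)=0$. For indecomposable
summands $V_1\subset V$ and $W_1\subset W$ the bundle $V_1^\vee\otimes W_1$ is
globally generated and non-trivial, so it has positive degree. Hence the
corresponding geodesic circles have different slopes. We are therefore in case
(3) of theorem \ref{geom}.

It follows that $m^F$ is homotopic to some $m^\la$, and that $\la$ is
determined by the one product (\ref{one}). So the transversal mirror
equivalence of \cite{P1} needs only the rank one part of the computation in
section 3.4 of that paper, and neither unipotent bundles nor isogenies.
(Homological mirror symmetry for the torus has since been proved in full; see
\cite{AS}, \cite{LP}.) Moreover, by corollary \ref{ext} the products $m^F$
extend to non-transversal sequences and to complexes, and any two such
extensions with the standard double product are homotopic.

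\begin{thebibliography}{CNS}

\bibitem[AS]{AS} M.~Abouzaid, I.~Smith, {\it Homological mirror symmetry for
the 4-torus}, Duke Math. J. 152 (2010).

\bibitem[CNS]{CNS} A.~Canonaco, A.~Neeman, P.~Stellari, {\it Uniqueness of
enhancements for derived and geometric categories}, Forum Math. Sigma 10
(2022).

\bibitem[D]{D} V.~Drinfeld, {\it DG quotients of DG categories}, J. Algebra 272
(2004).

\bibitem[E]{E} A.~Efimov, {\it A proof of Kontsevich--Soibelman conjecture},
arXiv:0911.0123.

\bibitem[H]{H} A.~Heller, {\it Stable homotopy categories}, Bull. Amer. Math.
Soc. 74 (1968).

\bibitem[JM]{JM} G.~Jasso, F.~Muro, {\it The derived Auslander--Iyama
correspondence}, with an appendix by B.~Keller, arXiv:2208.14413.

\bibitem[LP]{LP} Y.~Lekili, T.~Perutz, {\it Arithmetic mirror symmetry for the
2-torus}, arXiv:1211.4632.

\bibitem[LO]{LO} V.~Lunts, D.~Orlov, {\it Uniqueness of enhancement for
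triangulated categories}, J. Amer. Math. Soc. 23 (2010).

\bibitem[M1]{M1} F.~Muro, {\it The first obstructions to enhancing a
triangulated category}, arXiv:1803.02464.

\bibitem[M2]{M2} F.~Muro, {\it Enhanced finite triangulated categories},
arXiv:1810.10068.

\bibitem[Ol]{Ol} N.~Olander, {\it Orlov's theorem in the smooth proper case},
arXiv:2006.15173.

\bibitem[Or]{Or} D.~Orlov, {\it Equivalences of derived categories and K3
surfaces}, J. Math. Sci. 84 (1997).

\bibitem[P1]{P1} A.~Polishchuk, {\it $A_\infty$-structures on an elliptic
curve}, arXiv:math/0001048.

\bibitem[P2]{P2} A.~Polishchuk, {\it Extensions of homogeneous coordinate rings
to $A_\infty$-algebras}, Homology Homotopy Appl. 5 (2003), 407--421.

\bibitem[PZ]{PZ} A.~Polishchuk, E.~Zaslow, {\it Categorical mirror symmetry:
the elliptic curve}, Adv. Theor. Math. Phys. 2 (1998).

\bibitem[Po]{Po} L.~Positselski, {\it Mixed Artin--Tate motives with finite
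coefficients}, Moscow Math. J. 11 (2011).

\bibitem[RV]{RV} A.~Rizzardo, M.~Van den Bergh, {\it A note on non-unique
enhancements}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem[TT]{TT} R.~Thomason, T.~Trobaugh, {\it Higher algebraic $K$-theory of
schemes and of derived categories}, The Grothendieck Festschrift, vol.~III,
Birkh\"auser, 1990.

\end{thebibliography}

\end{document}
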